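# Sums of quaternion squares by the classical circle method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arala, Getz, Hou, Hsu, Li and Wang introduced a nonabelian delta method to count integral quaternion zeros of $\gamma_1^2\pm\dots\pm\gamma_n^2$. For $n\ge 8$ they obtained $cX^{4n-8}+O(X^{3n+\varepsilon})$. We give a short proof by the ordinary circle method, using only Poisson summation, Dirichlet's approximation theorem and Pick's formula. A short further argument gives $cX^{4n-8}+c_0X^{3n-2}+O(X^{3n-3+\varepsilon})$ for $n\ge6$, for any order in any rational quaternion algebra.

## 1. Introduction

Let $D$ be a quaternion algebra over $\mathbb Q$, let $\mathcal O\subset D$ be an order, and put $D_\infty=D\otimes\mathbb R$. Fix nonzero integers $s_1,\dots,s_n$ and a weight $f\in C_c^\infty(D_\infty^n)$. For $X\ge1$ put
$$
P(\gamma)=s_1\gamma_1^2+\dots+s_n\gamma_n^2,\qquad
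N(X)=\sum_{\gamma\in\mathcal O^n,\ P(\gamma)=0}f(\gamma/X).
$$

### Previous results

The best result I know of is due to Arala, Getz, Hou, Hsu, Li and Wang.

**Theorem A** ([1, Theorems 1.1–1.3]). *Suppose that $D$ is ramified at $2$ and $\infty$, that $\mathcal O$ is maximal, that $s_i=\pm1$, and that $n\ge8$. Then for every $\varepsilon>0$,*
$$N(X)=cX^{4n-8}+O(X^{3n+\varepsilon}).$$
*The constant $c$ is the product of the local densities. The $p$-adic densities are positive, and $c\neq0$ for suitable $f$.*

This is an asymptotic formula when $n\ge9$. The proof in [1], the only one I know, uses a nonabelian delta symbol, an automorphic spectral expansion, local zeta integrals, a detailed analysis of $p$-adic matrix exponential sums, and bounds for the successive minima of a family of lattices.

The equation $P=0$ is a system of four quadrics in $4n$ variables. As explained in [1], Rydin Myerson's theorem [6], which improves on Birch's [2], applies to it when $n\ge17$. Kim and Yeon [5] have recently treated smooth complete intersections of $R$ quadrics in at least $4R+1$ variables. Our system is singular, so their theorem does not apply.

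### What is new

Sections 2–5 give a new and elementary proof of Theorem A, under the weaker hypotheses of Theorem B below. No result of [1] is used. Section 6, which is not needed for Theorem A, sharpens the conclusion as follows.

**Theorem B.** *Let $D$ be any quaternion algebra over $\mathbb Q$, possibly $M_2(\mathbb Q)$. Let $\mathcal O$ be any order, let $s_1,\dots,s_n$ be any nonzero integers, and let $n\ge6$. Then for every $\varepsilon>0$,*
$$N(X)=cX^{4n-8}+c_0X^{3n-2}+O(X^{3n-3+\varepsilon}).$$
*Here $c$ has the properties stated in Theorem A, and $c_0$ is the product of the local densities of the quadric $P(\gamma)=0$ in the space of trace-zero $n$-tuples. If $D$ is definite and all the $s_i$ have the same sign, then $c_0=0$. Otherwise $c_0>0$ for suitable $f$.*

The authors of [1] suggest that their exponent $3n+\varepsilon$ might improve to $3n-2+\varepsilon$ for $n\ge6$. They also suspect a secondary term of order $X^{3n-2}$. Theorem B confirms both.

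### The idea

Split each quaternion into a trace coordinate $w$ and a trace-zero part $v$. In the phase of the exponential sum, the part quadratic in $v$ involves only one of the four frequencies, say $\alpha$. If the best rational approximation to $\alpha$ has height $H$, the sum over $v$ has size at most about $X^3H^{-3/2}$. This sum is negligible unless $w$ satisfies a linear Diophantine inequality. On the minor arcs, at most about $H$ values of $w$ do so. Each quaternion variable therefore contributes at most about $X^3H^{-1/2}\le X^3$.

Fixing the traces is mentioned in the introduction of [1] as a possible route to a weaker error term. The same introduction raises the possibility of bounding the exponential sums in other ways, and Wang's lectures [8] discuss the problem in terms of pointwise Weyl bounds. The two lemmas of Section 2 are classical in substance. The key step is their combination in Proposition 3.

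### Notation

Write $e(t)=e^{2\pi it}$ and $\mathbb T=\mathbb R/\mathbb Z$. For a real vector $x$, let $|x|$ be its maximum norm and $\|x\|$ its distance in that norm to the nearest integer vector.

Throughout, $n\ge 6$ and $0<\delta<1/(10n)$. Implied constants may depend on $\mathcal O$, $P$, $f$ and $\delta$, except that the constant in an exponent $O(\delta)$ depends only on $n$. We may assume that $X$ is large.

## 2. Two lemmas

The first lemma is the usual Poisson summation step for quadratic exponential sums; compare [4].

**Lemma 1.** *Let $g\in C_c^\infty(\mathbb R^d)$, $\lambda\in\mathbb R^d$ and $q\in\mathbb N$. Let $q\le H\le X$ and put $\eta=HX^{\delta-1}$. Let $Q$ be a quadratic form with integer coefficients, and let $R$ be a real quadratic form with coefficients $O(H/q)$. Then*
$$
\sum_{x\in\mathbb Z^d}g(x/X)\,e\big(Q(x)/q+R(x/X)+\lambda\cdot x\big)
=X^d\sum_{\substack{m\in\mathbb Z^d\\ |m-q\lambda|\le\eta}}G_mJ_m+O(1),\tag{1}
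$$
*where*
$$
G_m=q^{-d}\sum_{y\bmod q}e\Big(\frac{Q(y)+m\cdot y}{q}\Big),\qquad
J_m=\int g(u)\,e\big(R(u)+X(\lambda-m/q)\cdot u\big)\,du .
$$
*Suppose further that $Q=aF$ and $R=zF$, where $F$ is a fixed nondegenerate integral form, $\gcd(a,q)=1$ and $z\in\mathbb R$. Then*
$$G_m\ll q^{-d/2},\qquad J_m\ll\max(1,|z|)^{-d/2}.\tag{2}$$
*The estimates are uniform in $Q,R,q,H,\lambda,m$. They depend on $g$ only through bounds for its support and its derivatives.*

*Proof.* Poisson summation in each residue class modulo $q$ shows that the left side of (1) equals $X^d\sum_{m\in\mathbb Z^d}G_mJ_m$.

The derivatives of order $k$ of $g(u)e(R(u))$ are $O_k((H/q)^k)$. With $t=|m-q\lambda|$, integration by parts therefore gives $J_m\ll_k (Xt/H)^{-k}$. If $t>\eta$, then $Xt/H\ge\max(X^\delta,t)$. Since $|G_m|\le1$, these terms contribute
$$\ll_k X^{d-\delta(k-d-1)}\sum_m(1+|m-q\lambda|)^{-d-1}\ll1$$
when $k$ is large enough. This proves (1).

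For (2), let $B$ be the Hessian matrix of $F$. Squaring and differencing gives
$$|G_m|^2\le q^{-d}\,\#\{h\bmod q:\ aBh\equiv0\bmod q\}\le|\det B|\,q^{-d}.$$
In the same way, for $z\ne0$,
$$
|J_m|^2\le\int\Big|\int g(u+h)\overline{g(u)}\,e(zBh\cdot u)\,du\Big|\,dh
\ll\int(1+|zh|)^{-d-1}\,dh\ll|z|^{-d}.
$$
Trivially, also $J_m\ll1$. ∎

The second lemma is a version of one usually attributed to Vinogradov; compare [3, Lemma C.1].

**Lemma 2.** *Let $\theta\in\mathbb R^3$ and $Y,\eta>0$. Let $M$ be the number of integers $1\le k\le Y$ with $\|k\theta\|\le\eta$. If $M>4Y\eta+1$, then there is an integer $r$ with*
$$1\le r\le Y/M,\qquad \|r\theta\|\le\eta/M.$$

*Proof.* For each such $k$, choose $m(k)\in\mathbb Z^3$ with $|k\theta-m(k)|\le\eta$. Fix $j\in\{1,2,3\}$. The origin and the $M$ lattice points $(k,m_j(k))$ lie in the parallelogram
$$0\le x\le Y,\qquad |y-x\theta_j|\le\eta,$$
which has area $2Y\eta$. If these points were not collinear, Pick's formula would show that their convex hull has area at least $(M+1)/2-1>2Y\eta$. So they are collinear.

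This holds for each $j$, so $m(k)/k$ is independent of $k$. The vectors $(k,m(k))$ are therefore $M$ distinct positive integer multiples of one primitive vector $(r,b)\in\mathbb N\times\mathbb Z^3$. The largest multiplier $\ell$ satisfies $\ell\ge M$, $\ell r\le Y$ and $\ell|r\theta-b|\le\eta$. ∎

## 3. The minor arcs

### Coordinates

The elements of reduced trace zero form a direct summand of $\mathcal O$ of rank $3$. Choose a basis $\omega_1,\omega_2,\omega_3$ of this summand and extend it by $\omega_0$ to a basis of $\mathcal O$. This identifies $\mathcal O$ with $\mathbb Z^4$, and $P$ with a vector of four integral quadratic forms. By orthogonality,
$$
N(X)=\int_{\mathbb T^4}S(\xi)\,d\xi,\qquad
S(\xi)=\sum_{\gamma\in\mathcal O^n}f(\gamma/X)\,e(\xi\cdot P(\gamma)).
$$

For $j=1,2,3$ put $\mu_j=\omega_0\omega_j+\omega_j\omega_0\in\mathcal O$, and define
$$\alpha=\xi\cdot1_D\in\mathbb T,\qquad \beta=(\xi\cdot\mu_1,\ \xi\cdot\mu_2,\ \xi\cdot\mu_3)\in\mathbb T^3.$$
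Polarizing the identity $x^2=\operatorname{trd}(x)x-\operatorname{nrd}(x)$ gives $\mu_j\in\operatorname{trd}(\omega_0)\,\omega_j+\mathbb Q$. Since $\operatorname{trd}(\omega_0)\ne0$, the elements $1_D,\mu_1,\mu_2,\mu_3$ are linearly independent.

Thus $\xi\mapsto(\alpha,\beta)$ is given by a nonsingular integer matrix. In particular it preserves Haar measure on $\mathbb T^4$. If $\kappa$ is the absolute value of its determinant, then multiplying by the adjugate matrix gives
$$\|\kappa k\xi\|\ll\|k\alpha\|+\|k\beta\|\qquad(k\in\mathbb Z).\tag{3}$$

Write $\gamma_i=w_i\omega_0+v_i$, where $w_i\in\mathbb Z$ and $v_i\in\mathbb Z\omega_1+\mathbb Z\omega_2+\mathbb Z\omega_3=\mathbb Z^3$. We regard $f$ as a function of $(w,v)\in\mathbb R^n\times\mathbb R^{3n}$. Since $v_i^2=-\operatorname{nrd}(v_i)$, we have
$$
\xi\cdot P(\gamma)=\alpha F(v)+\sum_i s_iw_i\,\beta\cdot v_i+(\xi\cdot\omega_0^2)\sum_i s_iw_i^2,\tag{4}
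$$
where
$$F(v)=-\sum_i s_i\operatorname{nrd}(v_i)$$
is a nondegenerate integral quadratic form in $3n$ variables. The terms of $S(\xi)$ with $w=0$ sum to
$$S_0(\alpha)=\sum_{v\in\mathbb Z^{3n}}f(0,v/X)\,e(\alpha F(v))\ll X^{3n}.$$

### The dissection

Put $L=X^{1-\delta}/3$, and define the major and minor arcs by
$$
\mathfrak M=\{\xi\in\mathbb T^4:\ \max(k,X^2\|k\xi\|)\le L\text{ for some }k\in\mathbb N\},
\qquad \mathfrak m=\mathbb T^4\setminus\mathfrak M .
$$
Define the height of $\alpha$ by
$$H=H(\alpha)=\min_{q\in\mathbb N}\ \max(q,X^2\|q\alpha\|),$$
and let $q=q(\alpha)$ be the least minimizer. Dirichlet's theorem gives $1\le H\le X$. By minimality we may write
$$\alpha=a/q+z/X^2,\qquad\gcd(a,q)=1,\qquad H=q\max(1,|z|).$$

Finally, fix $C\ge1$ such that $|s_iw_i|\le C$ for all $i$ on the support of $f$, and put
$$\eta=HX^{\delta-1},\qquad M=M(\alpha,\beta)=\#\{1\le k\le CX:\ \|kq\beta\|\le\eta\}.$$

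**Proposition 3.** *For every $\xi\in\mathbb T^4$,*
$$S(\xi)-S_0(\alpha)\ll X^{3n+3n\delta}H^{-3n/2}M^n+X^n.\tag{5}$$
*For $\xi\in\mathfrak m$,*
$$M\ll HX^{2\delta},\tag{6}$$
*and consequently*
$$S(\xi)\ll X^{3n+5n\delta}.\tag{7}$$

*Proof.* Only the $O(X^n)$ vectors $w$ with $|s_iw_i|\le CX$ for all $i$ contribute to $S(\xi)$. Fix one of them. The last term of (4) does not depend on $v$, so we may apply Lemma 1 to the sum over $v$, with
$$d=3n,\quad g=f(w/X,\cdot),\quad Q=aF,\quad R=zF,\quad\lambda=(s_1w_1\beta,\dots,s_nw_n\beta).$$
Here we use any lift of $\beta$ to $\mathbb R^3$. The estimates are uniform in $w$.

Since $\eta\le X^\delta$, the sum over $m$ in (1) has $O(X^{3n\delta})$ terms. By (2), each term is $O(H^{-3n/2})$. Moreover the sum is empty unless
$$\|s_iw_iq\beta\|\le\eta\qquad(1\le i\le n).$$
At most $(2M+1)^n-1\ll M^n$ of our nonzero vectors $w$ satisfy this condition. This proves (5).

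Now let $\xi\in\mathfrak m$. If $M\le4CX\eta+1$, then (6) holds, because $X\eta=HX^\delta$. Otherwise Lemma 2, with $\theta=q\beta$ and $Y=CX$, gives a positive integer $r\le CX/M$ with $\|rq\beta\|\le\eta/M$. Thus
$$
\max(rq,\ X^2\|rq\alpha\|)\le rH\le\frac{CXH}{M},\qquad
X^2\|rq\beta\|\le\frac{X^{1+\delta}H}{M}.
$$
By the definition of $\mathfrak m$ and (3),
$$L<\max(\kappa rq,\ X^2\|\kappa rq\xi\|)\ll X^{1+\delta}H/M.$$
This proves (6).

Finally, (7) follows from (5) and (6), since $H\ge1$ and $S_0(\alpha)\ll X^{3n}$. ∎

## 4. The major arcs

For $\rho=b/r\in(\mathbb Q/\mathbb Z)^4$ of exact order $r$, and $z\in\mathbb R^4$, put
$$
G(\rho)=r^{-4n}\sum_{\gamma\in(\mathcal O/r\mathcal O)^n}e(\rho\cdot P(\gamma)),\qquad
I(z)=\int_{\mathbb R^{4n}}f(u)\,e(z\cdot P(u))\,du,
$$
and let $K=K(\rho,z)=r\max(1,|z|)$. Then $\mathfrak M$ is the set of points $\rho+z/X^2$ with $K\le L$.

The map $(\rho,z)\mapsto\rho+z/X^2$ is injective on the larger set $K\le2L$. Indeed, suppose that two such pairs have the same image. Then
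$$\|\rho-\rho'\|\le\frac{2L}{rX^2}+\frac{2L}{r'X^2}\le\frac{8L^2}{rr'X^2}<\frac1{rr'}.$$
So $\rho=\rho'$, and then $z=z'$ because $|z-z'|\le4L<X^2$.

For $K\le2L$, apply (1) with $d=4n$, $g=f$, $q=r$, $Q=b\cdot P$, $R=z\cdot P$ and $\lambda=0$, taking $2L$ for the parameter $H$. The condition on $m$ becomes $|m|\le2/3$, so only $m=0$ remains:
$$S(\rho+z/X^2)=X^{4n}G(\rho)I(z)+O(1)\qquad(K\le2L).\tag{8}$$

No local computation is needed to bound $G$ and $I$. Following a device of Birch [2, §5], we deduce the bound from the minor arc estimate.

**Lemma 4.** *For all $\rho$ and $z$, we have $G(\rho)I(z)\ll K^{-n+5n\delta}$.*

*Proof.* We may assume that $K$ is large. The assertion does not involve $X$, so we may choose $X$ such that $2L=K$. By the injectivity just proved, $\rho+z/X^2$ then lies in $\mathfrak m$. Both (7) and (8) apply at this point, giving $G(\rho)I(z)\ll X^{-n+5n\delta}$. Since $X\ge K$, the lemma follows. ∎

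Note that $n-5n\delta>5$. Taking $\rho=0$ in Lemma 4 gives $I(z)\ll\max(1,|z|)^{-n+5n\delta}$. Since $G$ does not depend on $f$, we may also take $z=0$ and any weight with nonzero integral, to get $G(\rho)\ll r^{-n+5n\delta}$. There are at most $r^4$ elements $\rho$ of order $r$. Hence the singular series and singular integral
$$\mathfrak S=\sum_\rho G(\rho),\qquad\mathfrak I=\int_{\mathbb R^4}I(z)\,dz$$
converge absolutely. Put $c=\mathfrak S\mathfrak I$.

For $U\ge1$ we have
$$\sum_\rho\operatorname{meas}\{z:\ K(\rho,z)\le U\}\le\sum_{r\le U}r^4(2U/r)^4\le16U^5.\tag{9}$$
Splitting $K>L$ into dyadic ranges and using Lemma 4, we obtain
$$\sum_\rho\int_{K>L}|G(\rho)I(z)|\,dz\ll L^{5-n+5n\delta}\ll X^{5-n+O(\delta)}.$$
Integrating (8) over $\mathfrak M$, where $d\xi=X^{-8}dz$, now gives
$$\int_{\mathfrak M}S(\xi)\,d\xi=cX^{4n-8}+O(X^{3n-3+O(\delta)}).\tag{10}$$

Add the minor arc bound (7) and take $\delta$ small in terms of $\varepsilon$. The result is
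$$N(X)=cX^{4n-8}+O(X^{3n+\varepsilon}),$$
which is the formula of Theorem A.

## 5. The leading constant

**Euler product.** By the Chinese remainder theorem, $G(\rho+\rho')=G(\rho)G(\rho')$ when $\rho$ and $\rho'$ have coprime orders. So $c=\sigma_\infty\prod_p\sigma_p$, where $\sigma_\infty=\mathfrak I$ and $\sigma_p$ is the sum of $G(\rho)$ over all $\rho$ of $p$-power order. The product converges absolutely. If $\psi_p$ is a character of $\mathbb Q_p$ with kernel $\mathbb Z_p$, then
$$
\sigma_p=\int_{\mathbb Q_p^4}\int_{\mathbb Z_p^{4n}}\psi_p(z\cdot P(u))\,du\,dz
=\lim_{k\to\infty}p^{4k}\operatorname{meas}\{u\in\mathbb Z_p^{4n}:\ P(u)\equiv0\bmod p^k\}.
$$
Similarly, inserting the factor $\exp(-\pi t^2z\cdot z)$ into the integral $\mathfrak I$ gives
$$\sigma_\infty=\lim_{t\to0^+}t^{-4}\int f(u)\exp\big(-\pi\,P(u)\cdot P(u)/t^2\big)\,du .$$

**Positivity.** Suppose that some coordinate $\gamma_i$ of $\gamma$ is a nonzero scalar. The derivative of $P$ in that coordinate is $h\mapsto2s_i\gamma_ih$, which is surjective. There is a zero of $P$ of this kind at every place.

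- Over $\mathbb Z_p$, take all the $\gamma_i$ to be scalars. This is possible because every quadratic form over $\mathbb Q_p$ in at least five variables is isotropic [7, Chapter IV, Theorem 6].
- Over $\mathbb R$, take $\gamma_1=1$, $\gamma_2^2=-s_1/s_2$, and $\gamma_i=0$ for $i>2$. This is possible because $D_\infty$ contains a copy of $\mathbb C$.

By the implicit function theorem, any fixed neighbourhood of such a zero contains a set of measure $\gg t^4$ on which $|P|\le t$, for all small $t$. Hence $\sigma_p>0$ for every $p$, and so $\mathfrak S>0$. Likewise $\sigma_\infty>0$ if $f\ge0$ and $f$ is positive at the real zero.

**Normalization.** The densities in [1, Theorem 1.3] are the same integrals, written with the pairing $\operatorname{trd}(xy)$ and self-dual measures. Let $\Delta=\det(\operatorname{trd}(\omega_i\omega_j))_{0\le i,j\le 3}$. At a place $\nu$, the self-dual measure on $D_\nu$ is $|\Delta|_\nu^{1/2}$ times the coordinate measure. Passing from the trace pairing to the dot product contributes a Jacobian $|\Delta|_\nu^{-1}$. So the density in [1] is $|\Delta|_\nu^{(n-1)/2}\sigma_\nu$. By the product formula, our $c$ equals the constant of [1].

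This completes the proof of Theorem A. ∎

## 6. The secondary term

We now prove Theorem B. Let
$$N_0(X)=\int_{\mathbb T}S_0(\alpha)\,d\alpha=\sum_{v\in\mathbb Z^{3n},\ F(v)=0}f(0,v/X)$$
be the weighted number of trace-zero solutions. Since $\xi\mapsto(\alpha,\beta)$ preserves measure,
$$N(X)=\int_{\mathfrak M}S\,d\xi+N_0(X)-\int_{\mathfrak M}S_0\,d\xi+\int_{\mathfrak m}(S-S_0)\,d\xi.\tag{11}$$
The first term is given by (10). By (9), $\mathfrak M$ has measure at most $16L^5X^{-8}\ll X^{-3}$, so the third term is $O(X^{3n-3})$.

**The fourth term.** Apply (6) to all but one of the factors $M$ in (5). This gives
$$S(\xi)-S_0(\alpha)\ll X^{3n+O(\delta)}H^{-n/2-1}M+X^n\qquad(\xi\in\mathfrak m).$$
We integrate the right side over all $(\alpha,\beta)\in\mathbb T^4$. As $q$ and $\eta$ depend only on $\alpha$,
$$\int_{\mathbb T^3}M\,d\beta\le CX(2\eta)^3\ll H^3X^{3\delta-2}.$$
Next,
$$\operatorname{meas}\{\alpha:\ H(\alpha)\le U\}\le\sum_{q\le U}2U/X^2\le2U^2/X^2.$$
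Since $1\le H\le X$, a dyadic decomposition gives $\int_{\mathbb T}H^{-1}d\alpha\ll X^{-1}$. For $n\ge6$ we have $H^{2-n/2}\le H^{-1}$, and therefore
$$
\int_{\mathfrak m}|S-S_0|\,d\xi\ll X^{3n-2+O(\delta)}\int_{\mathbb T}H^{2-n/2}\,d\alpha+X^n\ll X^{3n-3+O(\delta)}.\tag{12}
$$

**The second term.** This is the classical count for one quadric, and Lemma 1 suffices for it. Put $d=3n$ and
$$G^\circ(a/q)=q^{-d}\sum_{v\bmod q}e(aF(v)/q),\qquad I^\circ(z)=\int_{\mathbb R^d}f(0,u)\,e(zF(u))\,du.$$
Apply Lemma 1 to $S_0$, with $\lambda=0$. If $H(\alpha)>L$, then (1) and (2) give $S_0(\alpha)\ll X^{d/2+O(\delta)}$.

As in Section 4, the points $\alpha=a/q+z/X^2$ with $H(\alpha)\le L$ correspond bijectively to the pairs $(a/q,z)\in\mathbb Q/\mathbb Z\times\mathbb R$ with $q\max(1,|z|)\le L$, where $a/q$ is in lowest terms. At these points only $m=0$ occurs in (1), so
$$S_0(\alpha)=X^dG^\circ(a/q)I^\circ(z)+O(1).$$

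The proof of (2) shows that $G^\circ(a/q)\ll q^{-d/2}$ and $I^\circ(z)\ll\max(1,|z|)^{-d/2}$ for all $a/q$ and $z$. The pairs with $q\max(1,|z|)\le U$ have total measure at most $2U^2$. Hence
$$c_0=\sum_{a/q\in\mathbb Q/\mathbb Z}G^\circ(a/q)\int_{\mathbb R}I^\circ(z)\,dz$$
converges absolutely, and the part with $q\max(1,|z|)>L$ is $O(L^{2-d/2})$. It follows that
$$N_0(X)=c_0X^{3n-2}+O(X^{3n/2+O(\delta)}).\tag{13}$$

Substitute (10), (12) and (13) into (11). Since $3n/2\le3n-3$, taking $\delta$ small gives
$$N(X)=cX^{4n-8}+c_0X^{3n-2}+O(X^{3n-3+\varepsilon}).$$

**The constant $c_0$.** The form $F$ is nondegenerate and has at least five variables. So it has a nonzero zero over every $\mathbb Z_p$, and all its nonzero zeros are nonsingular. The arguments of Section 5, with one equation in place of four, show that $c_0$ is the product of the local densities of $F$. They also show that $c_0>0$ whenever $f\ge0$ and $f(0,v)>0$ at some real $v\ne0$ with $F(v)=0$.

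A nonzero real zero of $F$ exists unless $F$ is definite, that is, unless $D$ is definite and all the $s_i$ have the same sign. In that case $N_0(X)=f(0)$ for all $X$, and (13) forces $c_0=0$. This proves Theorem B. ∎
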